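\documentclass[aip, jcp, amsmath, amssymb, reprint]{revtex4-2}
\usepackage{physics}
\usepackage{hyperref}
\allowdisplaybreaks

\begin{document}
\title{Path integral Lindblad dynamics at all rates from an optimal number of simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact simulations of open quantum systems are often supplemented by Lindblad
terms whose rates are poorly known and have to be scanned. One can repeat a
non-Markovian propagation for each rate, or add the Lindblad terms to a memory
kernel computed without them. The second route is cheap but approximate: for a
vibronic monomer it is shown to give negative probabilities at every nonzero
rate. In this communication, the cheap scan is recovered with guaranteed
accuracy. The dynamical map at any rate is written as a weighted sum of a few
simulated maps, with explicit weights that do not depend on the Hamiltonian.
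For the loss of an excitation at rates in $[a,b]$, $n$ simulations give an error
of at most $2\exp[-\pi^2n/(2\ln(4b/a))]$ at all times and for every environment,
and no scheme with $n$ preassigned rates has a smaller worst-case error. For
general jump operators, including pumps, $O(\sqrt{bT\ln(1/\epsilon)})$
simulations give accuracy $\epsilon$ at all rates up to $b$ and times up to
$T\ge b^{-1}\ln(1/\epsilon)$. The dependence on $bT$ becomes logarithmic when
the number of jumps is bounded. Matching lower bounds are proved throughout this
crossover.
\end{abstract}
\maketitle

\emph{Introduction.} An excitation in a molecular aggregate interacts strongly
with vibrations, and it is also created and destroyed by light, traps and leaky
cavities. The vibrations can be treated exactly through the influence
functional~\cite{FV}, using path integrals~\cite{QUAPI}, hierarchical
equations~\cite{HEOM} or tensor networks~\cite{TEMPO,review}. The other
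processes are usually represented by Lindblad jump operators~\cite{GKSL}. Their
rates are fitted or optimized, so the dynamics is needed over a whole range of
them.

The path integral Lindblad dynamics (PILD) of Bose~\cite{Bose24} made such scans
inexpensive. A single simulation without jump operators yields a memory kernel
through transfer tensors~\cite{TTM}, and the dissipator is then added to the
resulting master equation. The method has since been used to analyze transport
pathways~\cite{Sharma}. It assumes that the jump operators leave the kernel
unchanged. However, environments are not additive in
general~\cite{Giusteri,Maguire,Gribben}, and sums of generators need not
preserve positivity~\cite{Kolodynski}.

The assumption is avoided by placing the dissipator in the short-time propagator
of the path integral, as done by Barth, Vagov and Axt~\cite{Barth} and in the
recent reformulation of PILD~\cite{Bose26}. Each rate then needs its own
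simulation. Process tensors~\cite{Jorgensen,ACE,Cochin} let these simulations
share the influence functional, but a contraction over its bond space and over
all time steps is still required for every rate. One thus has either an
uncontrolled error or a cost that grows with the number of rates.

Here we determine how many exact simulations are needed before all other rates
follow by adding small matrices. For a rate in $[0,b]$, times up to $T$,
accuracy $e^{-\ell}$ and at most $m$ quantum jumps, the answer for $bT\ge\ell$
is, up to constant factors,
\begin{align}
n_*=\sqrt{\ell M}\,\ln\frac{ebT}{M},\qquad M=\min(m+\ell,\,bT).\label{eq:nstar}
\end{align}
For a fixed number $r\le m$ of independent rates it is $n_*^r$. The textbook
remainder estimate for polynomial interpolation asks for of order $bT$
simulations per rate. For the loss of a single excitation we also obtain the
exact optimal error, valid for arbitrarily long times. Nothing is assumed about
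the coupling strength, the memory time or the statistics of the environment.

Several ingredients have precedents. Results at different noise strengths are
combined in zero-noise extrapolation~\cite{ZNE}, and logarithmically spaced
parameter samples appear in reduced-basis theory~\cite{MPT}. The scale
$\sqrt{bT}$ is familiar from the estimation of noise rates~\cite{Wan}. Lossy
propagators have been written as Cauchy averages of unitary ones~\cite{LCHS}.
The optimal recovery of bounded analytic functions is due to
Osipenko~\cite{Osipenko}, and the optimal nodes go back to
Zolotarev~\cite{Akhiezer,BT}. The new steps are an environment-independent bound
on the dynamics at complex rates, the resulting guarantees for non-Markovian
dynamics, and the models which show that these guarantees are optimal.

\emph{Method.} Let a finite system and its environment evolve, with $\hbar=1$,
according to
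\begin{align}
\dot\rho_\text{tot}&=-i\comm{H(t)}{\rho_\text{tot}}
 +\sum_{\alpha=1}^r\gamma_\alpha\mathcal D_\alpha\rho_\text{tot},\label{eq:model}\\
\mathcal D_\alpha\rho&=\sum_{j\in\alpha}L_j\rho L_j^\dag-\frac12\acomm{G_\alpha}{\rho}.
\end{align}
The $L_j$ act on the system, and $G_\alpha=\sum_{j\in\alpha}L_j^\dag L_j$ is
normalized by $\norm{G_\alpha}\le1$. The Hamiltonian need only generate a
strongly continuous unitary propagator, possibly interrupted by finitely many
instantaneous pulses. With $\rho_\text{tot}(0)=\rho\otimes\rho_\text{env}$, the
dynamical map is $\mathcal E(t;\gamma)\rho=\Tr_\text{env}\rho_\text{tot}(t)$.
This is what the methods of Refs.~\onlinecite{Barth,Bose26} compute, and we call
its evaluation at one value of $\gamma$ a \emph{run}. Norms of maps are diamond
norms, which bound the error in every observable of unit norm.

Suppose that $H$ conserves an excitation number with values in $\{0,\dots,m\}$
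and that every $L_j$ lowers it by one. We then say that there are at most $m$
jumps. In all other cases, such as simultaneous pumping and draining, we set
$m=\infty$.

The first step is to continue the rates to complex values $z_\alpha$. The
$\mathcal D_\alpha$ are bounded, so the Dyson series makes $\mathcal E(t;z)$ an
entire function. Let $V_z$ be the propagator of
$H-\frac i2\sum_\alpha z_\alpha G_\alpha$. The expansion in quantum
jumps~\cite{PK} sends $\dyad{\psi}{\psi'}$ to
\begin{align}
\sum_{k\ge0}\int_k z_{j_1}\cdots z_{j_k}\,A_z\dyad{\psi}{\psi'}A_{\bar z}^\dag,\label{eq:jumps}
\end{align}
where $A_z=V_z(t,t_k)L_{j_k}\cdots L_{j_1}V_z(t_1,0)$. Here $z_j=z_\alpha$ for
$j\in\alpha$, and $\int_k$ sums over $k$ labels and integrates over $k$ ordered
times. The unit vectors $\psi,\psi'$ include the environment and any ancilla.

Consider the positive operators
$\varrho_k=\int_k|z_{j_1}\cdots z_{j_k}|\,A_z\dyad{\psi}A_z^\dag$, with
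$\varrho_{-1}=0$. The imaginary part of $z_\alpha$ adds only a Hermitian term to
the generator of $V_z$. Therefore
\begin{align}
\dv{t}\Tr\varrho_k=\sum_\alpha\Tr\big[G_\alpha\big(|z_\alpha|\varrho_{k-1}
 -\operatorname{Re}z_\alpha\,\varrho_k\big)\big].
\end{align}
Choose $s\ge1$ and $\sigma\ge0$ such that
\begin{align}
|z_\alpha|/s-\operatorname{Re}z_\alpha\le\sigma\quad\text{for all }\alpha.\label{eq:region}
\end{align}
Then $Q=\sum_ks^{-k}\Tr\varrho_k$ obeys $\dot Q\le r\sigma Q$ with $Q(0)=1$.
Since $\varrho_k=0$ for $k>m$, we find
$\sum_k\Tr\varrho_k\le s^me^{r\sigma t}$. The same holds for $\bar z$ and
$\psi'$. The Cauchy--Schwarz inequality bounds the trace norm of
Eq.~\ref{eq:jumps} by the geometric mean of these two sums, and so
\begin{align}
\norm{\mathcal E(t;z)}\le s^me^{r\sigma t}.\label{eq:complex}
\end{align}
For $m=\infty$ this holds with $s=1$ and $s^m=1$.

We begin with the setting of Ref.~\onlinecite{Bose24}, in which one excitation
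decays to a ground state $\ket g$. Thus $m=r=1$ and $L_j=\dyad{g}{v_j}$. Let
$\mathcal N(t;z)$ be the reduced map given by the $k=0$ term of
Eq.~\ref{eq:jumps}. Trace preservation gives
\begin{align}
\mathcal E\rho=\mathcal N\rho+\dyad{g}\Tr(\rho-\mathcal N\rho).\label{eq:EN}
\end{align}
Conversely, $\mathcal N\rho$ is obtained from $\mathcal E\rho$ by resetting the
$gg$ element to its initial value. Since $V_z$ is a contraction for
$\operatorname{Re}z\ge0$, we have $\norm{\mathcal N(t;z)}\le1$ in that
half-plane at all times.

For distinct positive nodes $\gamma_1,\dots,\gamma_n$ and a target rate
$\gamma>0$, define, following Ref.~\onlinecite{Osipenko},
\begin{align}
B(z)=\prod_{k=1}^n\frac{z-\gamma_k}{z+\gamma_k},\quad
w_k(\gamma)=\frac{2\gamma B(\gamma)}{B'(\gamma_k)(\gamma^2-\gamma_k^2)}.\label{eq:weights}
\end{align}
Integrate $2\gamma B(\gamma)\mathcal N(t;z)/[B(z)(z^2-\gamma^2)]$ around the
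right half-plane. The integrand is $O(|z|^{-2})$, and its poles are $\gamma$ and
the nodes. The residue theorem gives
\begin{multline}
\mathcal N(t;\gamma)-\sum_kw_k(\gamma)\,\mathcal N(t;\gamma_k)\\
=B(\gamma)\int_{-\infty}^{\infty}\frac{\gamma/\pi}{y^2+\gamma^2}\,
\frac{\mathcal N(t;iy)}{B(iy)}\dd{y}.
\end{multline}
The Lorentzian has unit area and $|B(iy)|=1$. Hence
\begin{align}
\sup_{t\ge0}\Big\|\mathcal N(t;\gamma)-\sum_kw_k(\gamma)\,\mathcal N(t;\gamma_k)\Big\|
\le|B(\gamma)|.\label{eq:loss}
\end{align}
With the ground state restored by Eq.~\ref{eq:EN}, every population and
coherence is accurate to $|B(\gamma)|$, and the full map to $2|B(\gamma)|$.

The best nodes for an interval $[a,b]$ are classical~\cite{Akhiezer,BT}. Take
Jacobi elliptic functions of modulus $\sqrt{1-a^2/b^2}$ and quarter period $K$.
The quantity $\delta=\max_{[a,b]}|B|$ is minimized by
\begin{align}
\gamma_k=b\operatorname{dn}u_k,\qquad u_k=(k-\tfrac12)h,\qquad h=K/n,\label{eq:nodes}
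\end{align}
and for these nodes
\begin{align}
\delta\le2\exp\left(-\frac{\pi^2n}{2\ln(4b/a)}\right).\label{eq:delta}
\end{align}
Moreover, $\beta(u)=B(b\operatorname{dn}u)$ equals
$\delta\operatorname{cd}(2K_1u/h)$, where $\operatorname{cd}$ has modulus
$\delta^2$ and quarter period $K_1\ge\pi/2$.

Actual runs have numerical errors, so the weights must also be small. Put
$\gamma=b\operatorname{dn}u$. The addition theorem gives
\begin{align*}
\operatorname{cs}(u-u_k)-\operatorname{cs}(u+u_k)
=\frac{2\operatorname{sn}u_k\operatorname{cn}u_k\operatorname{dn}u}
{\operatorname{sn}^2u-\operatorname{sn}^2u_k},
\end{align*}
which turns Eq.~\ref{eq:weights} into
\begin{align}
w_k=\frac{\beta(u)}{\beta'(u_k)}
\left[\operatorname{cs}(u-u_k)-\operatorname{cs}(u+u_k)\right].
\end{align}
The $2n$ points $\pm u_k$ have equal spacing $h$ modulo $2K$. On the real axis
$\operatorname{cd}$ and its slope are at most one in modulus, and the slope is
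$\pm1$ at the zeros. The prefactor is therefore bounded both by $h/\pi$ and by
the distance from $u$ to the nearest point. Also
$|\operatorname{cs}x|\le1/\operatorname{dist}(x,2K\mathbb Z)$, because
$(1/\operatorname{cs})'=\operatorname{dn}/\operatorname{cn}^2\ge1$. The nearest
point on each side of $u$ contributes at most $1$, and the $j$th point beyond it
at most $1/(\pi j)$. Summing,
\begin{align}
\sum_k|w_k(\gamma)|\le3+\ln n,\qquad a\le\gamma\le b.\label{eq:stable}
\end{align}
Errors of size $\eta$ in the $\mathcal N(t;\gamma_k)$ thus add at most
$(3+\ln n)\eta$ to Eq.~\ref{eq:loss}.

We now turn to general jump operators, with $\gamma\in[0,b]^r$ and $t\le T$. Let
$\ell=\ln(1/\epsilon)\ge1$ and $bT\ge\ell$. Take $M$ from Eq.~\ref{eq:nstar} and
set $v=\sqrt{\ell/M}\le1$. We write each rate in terms of a variable $u=x+iy$
with $|y|\le v$.

If $M=bT$, take $z=bu^2/2$. Then $|z|-\operatorname{Re}z=by^2$, so
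Eq.~\ref{eq:region} holds with $s=1$ and $\sigma=\ell/T$. Otherwise
$M=m+\ell$, and we take $z=(M/T)(\cosh u-1)$. From
$|\cosh u-1|=\cosh x-\cos y$ it follows that
\begin{align}
|z|\cos y-\operatorname{Re}z=(M/T)\sin^2y.
\end{align}
Now Eq.~\ref{eq:region} holds with $s=1/\cos v\le e^{v^2}$ and $\sigma=\ell/T$.
In both cases Eq.~\ref{eq:complex} gives
\begin{align}
\norm{\mathcal E(t;z)}\le e^{(r+1)\ell}
\quad\text{if all }|\operatorname{Im}u_\alpha|\le v.\label{eq:strip}
\end{align}

The physical rates correspond to $0\le u\le U$, with $U=\sqrt2$ or
$U=\operatorname{arcosh}(1+bT/M)$, respectively. Either way
$U\le\sqrt2\ln(ebT/M)$. Divide $[0,U]$ into
$\lceil U/v\rceil\le(1+\sqrt2)n_*/\ell$ equal panels, and interpolate on each
panel at $q+1$ Chebyshev points, including its ends. For a function analytic and
bounded by $C$ in the Bernstein ellipse of parameter $4$, the error is at most
$\frac43C4^{-q}$. The interpolation operator has norm at most
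$\Lambda=1+\frac2\pi\ln(q+1)$ (Theorems 8.2 and 15.2 of
Ref.~\onlinecite{ATAP}). Both facts extend to maps by applying linear
functionals.

Our ellipses have half-height at most $15v/16$, so Eq.~\ref{eq:strip} holds on
them. Interpolating one rate after another gives a map
$\widetilde{\mathcal E}$ with
\begin{align}
\big\|\mathcal E(t;\gamma)-\widetilde{\mathcal E}(t;\gamma)\big\|
\le\tfrac43\,r\Lambda^{r-1}4^{-q}e^{(r+1)\ell}.
\end{align}
For fixed $r$, this is below $\epsilon$ for some $q=O(\ell)$, and
$q=\lceil3\ell\rceil$ suffices when $r=1$. Accuracy $\epsilon$ at all rates and
times in the range is therefore reached with
\begin{align}
n=\big(q\lceil U/v\rceil+1\big)^r\le C_r\,n_*^r,\qquad C_1=11,\label{eq:upper}
\end{align}
runs, where $C_r$ depends only on $r$. All runs are at physical rates. Each new
value of $\gamma$ costs a weighted sum of $(q+1)^r$ stored maps, and errors in
the runs grow by at most $\Lambda^r$. Equations~\ref{eq:loss}
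and~\ref{eq:upper} are the main upper bounds of this communication. If exact
complete positivity is wanted, passing to the nearest quantum channel at most
doubles the error.

For finite $m$ and rates in $[a,b]$ with $a>0$, the time limit can be removed.
Take $z=e^u$ and $v=\sqrt{\ell/(m+\ell)}$, so that Eq.~\ref{eq:region} holds
with $s=1/\cos v$ and $\sigma=0$. The same construction then needs
$O(\ell+\sqrt{\ell(m+\ell)}\ln(b/a))$ nodes per rate and is valid for all $t$.

Short windows, $bT<\ell$, are covered by standard estimates. For $r=1$ and
$\gamma\ge0$, the Dyson series and $\norm{\mathcal D}\le2$ give
$\|\partial_\gamma^n\mathcal E\|\le(2T)^n$. Interpolation at the $n$ Chebyshev
zeros of $[0,b]$ then has error at most
\begin{align}
2\,(bT/2)^n/n!.\label{eq:short}
\end{align}
The jump operators themselves may also be varied. Take any compact family of
dissipators with $\|\sum_jL_j^\dag L_j\|\le b$, spanning a real space of
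dimension $d$. The Dyson series of order $p$ is a polynomial on this family,
with remainder at most $(2bT)^{p+1}/(p+1)!$. These polynomials form a space of
dimension $n\le\binom{d+p}{p}$. Choose $n$ members of the family that maximize
the modulus of the interpolation determinant. Cramer's rule gives weights of
modulus at most one, so the interpolation error is at most $n+1$ times the
remainder.

\emph{Analytical Results.} Our first example shows why the additive equation has
to be replaced. Consider a monomer with states $\ket g$ and $\ket e$, a thermal
bath coupled to $\dyad e$, and $L=\dyad{g}{e}$. Without decay the populations
are constant, and $\rho_{eg}$ is multiplied by
$c_0(t)=\int e^{-i\omega t}\dd{\nu(\omega)}$, where $\nu$ is the normalized
absorption line shape. Suppose that $\nu$ has a sharp line at $\omega_0$ with
weight $0<Z<1$. This is so for any finite, nonempty set of coupled oscillators,
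and for continuous baths with a zero-phonon line.

Equation~\ref{eq:model} gives the coherence factor $c_0(t)e^{-\gamma t/2}$. The
master equation of Ref.~\onlinecite{Bose24}, with its exact and untruncated
kernel, instead subtracts $\gamma\mathcal D$ from the inverse of the
Laplace-transformed map. The excited population still decays as
$e^{-\gamma t}$, but the coherence factor $c(t)$ has the transform
\begin{align}
\hat c(x)=\frac{1}{1/\hat c_0(x)+\gamma/2}.\label{eq:additive}
\end{align}
Positivity for weakly excited pure initial states requires
$|c(t)|\le e^{-\gamma t/2}$. Assume that this holds. Since
$x\hat c_0(x-i\omega_0)\to Z$ as $x\downarrow0$, Eq.~\ref{eq:additive} gives
\begin{align}
\int_0^\infty e^{i\omega_0t}c(t)\dd{t}=\frac2\gamma=\int_0^\infty e^{-\gamma t/2}\dd{t}.
\end{align}
This forces $c(t)=e^{-i\omega_0t-\gamma t/2}$, and hence $Z=1$, a
contradiction. \emph{For every $\gamma>0$, the additive equation therefore
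takes some state of this monomer to a matrix with a negative eigenvalue.}

The error also survives as $\gamma\to0$. At $x=\gamma/2-i\omega_0$, the additive
and exact transforms are asymptotic to $2Z/[\gamma(1+Z)]$ and $Z/\gamma$. Their
difference is at most $2/\gamma$ times the largest error in time, so
\begin{align}
\liminf_{\gamma\to0}\,\sup_t\big|c(t)-c_0(t)e^{-\gamma t/2}\big|\ge\frac{Z(1-Z)}{2(1+Z)}.
\end{align}

The next two examples establish optimality. By a \emph{scheme} we mean any
deterministic rule, linear or not, that knows the jump operators and learns
about $H$ and $\rho_\text{env}$ only from the maps returned by its runs.

We first show that \emph{every scheme with preassigned nodes has worst-case
error at least $|B(\gamma)|$ in $\mathcal N$.} A node at zero is allowed and
contributes a factor of one to $B$. Fix $\gamma>0$, $\eta>0$ and a time step
$\tau$, and put $\zeta_k=e^{-\gamma_k\tau/2}$. Consider the product
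\begin{align}
\prod_k\frac{\zeta-\zeta_k}{1-\zeta_k\zeta},
\end{align}
using the factor $(1-\zeta)/(1+\gamma^2\tau^2-\zeta)$ for a node at zero. It is
analytic on the closed unit disk and bounded by one there. Its modulus at
$\zeta=e^{-\gamma\tau/2}$ tends to $|B(\gamma)|$ as $\tau\to0$. Fix a small
$\tau$, truncate the Taylor series of the reciprocal denominators, and
normalize. This gives a polynomial $p$ with $|p|\le1$ on the unit circle and
\begin{align}
p(\zeta_k)=0,\qquad|p(e^{-\gamma\tau/2})|\ge|B(\gamma)|-\eta.
\end{align}
For every polynomial bounded by one on the circle, there are $2\times2$
unitaries $P_j$ such that
\begin{align}
p(\zeta)=\mel{2}{P_ND_\zeta P_{N-1}\cdots D_\zeta P_0}{1},\label{eq:qsp}
\end{align}
where $D_\zeta=\operatorname{diag}(\zeta,1)$. This is Corollary 5 of
Ref.~\onlinecite{GQSP}, followed by a swap. For a dimer with $L=\dyad{g}{1}$,
$D_\zeta$ is free decay over a time $\tau$, and the $P_j$ are pulses.

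Let the environment be a two-level register in state $\ket1$. An initial pulse
swaps it with the excitonic state if the dimer is excited. The sequence of
Eq.~\ref{eq:qsp} follows, and a last pulse sends $\ket2$ to $\pm\ket2$. The sign
defines two models. At each node, site 2 is empty when the last pulse arrives,
so the models have identical maps at all times. At rate $\gamma$, the state
$(\ket g+\ket1)/\sqrt2$ ends with $\rho_{2g}=\pm p/2$. An observable of unit norm
then takes the values $\pm|p|$, and any common prediction errs by at least
$|B(\gamma)|-\eta$ in one model. Letting $\eta\to0$ proves the claim.
Equations~\ref{eq:weights} and~\ref{eq:nodes} thus attain the smallest possible
worst-case error, $\delta$. With only the run at $\gamma=0$, the worst-case
error is one.

The same bound holds for time-independent Hamiltonians with finitely many
linearly coupled thermal oscillators, if the runs cover the simulated window
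with any nonzero tolerance. (With exact data, a harmonic bath can in some cases
be reconstructed~\cite{Ivander}.) To see this we remove first the register and
then the pulses.

The register only disposes of the amplitude that starts on site 2. Add instead a
third site, coupled by $\lambda\dyad3(\hat a+\hat a^\dag)$ to a mode of frequency
$\omega\gg\gamma$. Exchange sites 2 and 3 for a time $\pi/\omega$. From then on,
the unwanted amplitude carries a displacement that differs by at least
$2\lambda/\omega$ from that of every other initial amplitude. Its coherence with
them vanishes as $\lambda\to\infty$. Next exchange sites 1 and 2 for a long
time, which removes this amplitude at all positive nodes. At a zero node the
sequence in Eq.~\ref{eq:qsp} is unitary with $p(1)=0$. The unwanted amplitude
then ends wholly on site 2, where the last pulse gives it an unobservable phase.

With these parameters fixed, give the pulses a small finite width. Approximate
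the resulting drive in $L^1[0,T]$ by a finite sum
$\sum_{j\ge0}S_j\cos\omega_jt$, with $\omega_j=\pi j/T$ and Hermitian $S_j$ on
the excited manifold. Replace this drive by
\begin{align*}
\sum_{j\ge0}S_j+\sum_{j\ge1}\Big[\omega_j\hat a_j^\dag\hat a_j
+\Big(\frac{S_j}{R}+\frac{R\omega_j}{2}\Big)(\hat a_j+\hat a_j^\dag)\Big].
\end{align*}
In the interaction picture of the terms without $S_j$, the coordinate
$\hat a_j+\hat a_j^\dag$ is its freely evolving value plus
$R(\cos\omega_jt-1)$. This reproduces the drive, together with couplings of
order $1/R$ to thermal coordinates of finite variance. By Duhamel's formula
these change the maps by $O(1/R)$, uniformly in the rate and in $t\le T$. The
two harmonic models can therefore be made to agree at the nodes within any
tolerance, while keeping their separation at $\gamma$.

We now show that Eq.~\ref{eq:upper} is optimal. \emph{For $m\ge r$ and
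$bT\ge\ell\ge\ell_0(r)$, there are a system and jump operators for which every
scheme of accuracy $e^{-\ell}$ needs}
\begin{align}
n\ge c_r\,n_*^r\label{eq:lower}
\end{align}
\emph{runs, where $c_r>0$ and $\ell_0$ depend only on $r$.} This remains true if
the runs are chosen adaptively, and if they may use any time-dependent
Hamiltonian and jump operators on the system.

Take $\ell_0\ge12$ and $\mu=\min(\lfloor m/r\rfloor,\lfloor M/12\rfloor)$. Then
$\mu\ge1$ and $\mu+\ell\ge M/(24r)$. The system consists of a readout qubit and
$r$ ladders, each with $L_\alpha=\sum_{j=1}^\mu\dyad{j-1}{j}$. A ladder that
starts at the top empties at the time $X_\alpha/\gamma_\alpha$, where the
$X_\alpha$ are independent gamma variables of shape $\mu$. Put $a=M/(eT)$ and
$\Delta=\ln(b/a)=\ln(ebT/M)$. For $\gamma_\alpha\ge a$, Markov's inequality for
$e^{X_\alpha/2}$ gives
\begin{align}
\operatorname{Prob}(X_\alpha>\gamma_\alpha T)\le2^\mu e^{-M/(2e)}\le e^{-\ell/10}.\label{eq:tail}
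\end{align}

We construct bounded functions of the emptying times whose averages oscillate
rapidly with the rates. Let
$Y_\alpha=\ln X_\alpha-\langle\ln X_\alpha\rangle$. Its characteristic function
is $\chi(\xi)=e^{-i\xi\langle\ln X_\alpha\rangle}\Gamma(\mu+i\xi)/\Gamma(\mu)$.
The product formula for $\Gamma$ gives
\begin{align*}
|\chi|^{-2}=\prod_{j\ge\mu}\Big(1+\frac{\xi^2}{j^2}\Big),\qquad
\Big|\frac{\chi'}{\chi}\Big|=\Big|\sum_{j\ge\mu}\frac{\xi}{j(j+i\xi)}\Big|.
\end{align*}
The product is at most $\sinh(\pi\xi)/(\pi\xi)$, and
$\sum_{j\ge\mu}j^{-2}\le2/\mu$. Hence
$-\ln|\chi|\le\min(\xi^2/\mu,\pi|\xi|/2)$ and $|\chi'/\chi|\le2|\xi|/\mu$. Set
$\theta=1/(220r)$ and $\Omega=\theta\sqrt{\ell(\mu+\ell)}$. Using the first
entry of the minimum for $\mu\ge\ell$ and the second for $\mu<\ell$, we obtain
for $|\xi|\le2\Omega$
\begin{align}
|\chi|^{-1}\le e^{8\theta\ell},\qquad\Omega|\chi'/\chi|\le8\theta^2\ell^2.\label{eq:chi}
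\end{align}

Let $J(\xi)$ be $1/\chi(\xi)$ times the trapezoid that equals one on
$[-\Omega,\Omega]$ and vanishes outside $[-2\Omega,2\Omega]$. Write
$J(\xi)=\int\kappa(x)e^{i\xi x}\dd{x}$, where $\kappa$ is real. The
Carlson--Beurling inequality $\|\kappa\|_1^2\le\|J\|_2\|J'\|_2$ and
Eq.~\ref{eq:chi} yield
\begin{align}
\|\kappa\|_1\le2e^{8\theta\ell}\sqrt{1+8\theta^2\ell^2}\le W\equiv2e^{11\theta\ell}.
\end{align}
Now take real trigonometric polynomials $f$ in $r$ variables, with period
$\Delta$ and frequencies at most $\Omega$ in each variable. They form a space of
dimension $(2\lfloor\Omega\Delta/2\pi\rfloor+1)^r>(\Omega\Delta/2\pi)^r$. If
$|f|\le1$, the convolution $\phi=W^{-r}\kappa^{\otimes r}*f$ satisfies
$|\phi|\le1$. Since $J\chi=1$ at the frequencies of $f$,
\begin{align}
\langle\phi(\ln\gamma-Y)\rangle=W^{-r}f(\ln\gamma).\label{eq:signal}
\end{align}
Each argument $\ln\gamma_\alpha-Y_\alpha$ depends only on the emptying time
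$X_\alpha/\gamma_\alpha$.

Let the environment copy the basis state of the system into fresh registers on a
fine time grid from $0$ to $T$. At time $T$ it swaps the readout qubit for one
prepared in the state $(1\pm\phi\sigma_z)/2$. Here $\phi$ is evaluated at the
first grid times at which the ladders were found empty. It is replaced by zero
unless the record begins with $\ket{\text{top}}=\ket{\mu,\dots,\mu;0}$ and ends
with all ladders empty. These operations are unitary pulses that conserve the
excitation number, so there are at most $r\mu\le m$ jumps.

In any run, the maps before time $T$ do not depend on $f$ or on the sign. At
time $T$ they differ from those for $f=0$ by
\begin{align}
\rho\mapsto\pm\tfrac12F\ev{\rho}{\text{top}}\dyad{0,\dots,0}\otimes\sigma_z,
\end{align}
where $F$, the average of $\phi$ over the records of that run, is a real linear
functional of $f$. There is no coupling after $T$.

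Apply the scheme to the model with $f=0$. If it makes
$n\le(\Omega\Delta/2\pi)^r$ runs, some $f$ with $\max|f|=1$ has $F=0$ in all of
them. For this $f$ and either sign, the scheme sees the same data, makes the
same runs and returns the same prediction. By periodicity, $|f(\ln\gamma)|=1$ at
some $\gamma\in[a,b]^r$. At this rate, Eqs.~\ref{eq:tail} and~\ref{eq:signal}
give
\begin{align}
|F|\ge2^{-r}e^{-\ell/20}-re^{-\ell/10}-o(1).
\end{align}
The last term vanishes as the grid is refined. It does so uniformly in $f$ and
$\gamma$, because the functions $\phi$ are uniformly Lipschitz and
$\gamma_\alpha\le b$, so the grid can be fixed beforehand. For large enough
$\ell_0$ we have $|F|>e^{-\ell}$. The two maps differ by $2|F|$, and the
prediction fails for one of them. Since
$\Omega\Delta\ge\theta n_*/\sqrt{24r}$, Eq.~\ref{eq:lower} follows.

Finally, we evaluate the bounds for the Fenna--Matthews--Olson model of
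Ref.~\onlinecite{Bose24}. No simulation is involved, since the bounds do not
depend on the Hamiltonian. The trapping times used there range from $2.5$ to
$200$~ps, so $b/a=80$. By Eq.~\ref{eq:delta}, nine converged runs determine all
populations to $10^{-3}$ over this whole range and for as long as the runs last.
Twenty-four runs cover six decades of rates. The transfer tensors of that work
were built from maps up to $300$~fs. By Eq.~\ref{eq:short}, three runs give
these maps to $10^{-4}$ for every trapping time of $2.5$~ps or more. Transfer
tensors built from them include the dependence of the memory on the trap.
Truncating those tensors remains a separate approximation.

\emph{Conclusion.} A scan over Lindblad rates can be reduced to weighted sums of
small matrices without assuming that the dissipator and the memory kernel are
additive. A single Lindblad-free run cannot guarantee this, even for harmonic
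baths. The number of runs that is necessary and sufficient is given by
Eq.~\ref{eq:nstar}. It is of order $\sqrt{bT\ln(1/\epsilon)}$ for unrestricted
jumps and logarithmic in $bT$ for the decay of a few excitations. For a single
excitation, the optimal preassigned nodes, the weights and the error are
explicit and independent of time.

The lower bounds concern the worst case over environments, for schemes that work
from dynamical maps. A particular model may need fewer runs, and a method with
direct access to the influence functional is not restricted by them. The cost is
exponential in the number of independently scanned rates. Within these limits,
the construction works with any exact solver, including those for driven
systems. Combined with a process tensor, it needs one influence functional and
$n$ contractions for the entire range of rates.

\end{document}
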